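\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
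\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Self-maps and splittings of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cokernel of $J$ is atomic at every prime, and we list all retracts of the
plus construction of the infinite symmetric group. We prove that the splitting of the image of $J$ has no
analogue at higher chromatic height, for the sphere or for any other finite spectrum. We also
determine the sequences of degrees by which unstable operations in stable cohomotopy act on the
periodic localizations of the sphere. The main tools are automorphisms of finite $G$-sets and a
formula relating Bousfield--Kuhn functors of consecutive heights.
\end{abstract}

\maketitle

\section{Introduction}

We find every way to split the space $B\si_{\infty}^{+} \simeq Q_{0}S^{0}$ at a prime $p$. Let $X$ be its
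$p$-localization. The mod-$p$ cohomology of $X$ is that of the infinite symmetric group, and its homotopy
groups are the $p$-primary stable stems. Sullivan's splitting (see Chapter~5 of \cite{MM}) is an equivalence
$$X \simeq J \times C$$
with the product of the image of $J$ and the cokernel of $J$. When $p=2$ the inclusion of $\si_{2}$ further splits
$J$ as $\R P^{\infty} \times \widetilde{J}$, where $\widetilde{J}$ is the universal cover. The homotopy groups of
$J$ are known, and all that is unknown about the stable stems lies in $C$. Since $J$ accounts for the first
chromatic height, one might hope to split off a further factor accounting for the second. We show that
nothing more can be split off.

\begin{definition}
A connected space is atomic if every self-map which induces an isomorphism on its first non-zero
homotopy group is an equivalence.
\end{definition}

\begin{theorem}\label{T:atomic}
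At every prime the space $C$ is atomic, as are all of its connected covers. Up to homotopy equivalence,
the retracts of $X$ are the four subproducts of $J \times C$ when $p$ is odd, and the eight subproducts of
$\R P^{\infty} \times \widetilde{J} \times C$ when $p = 2$.
\end{theorem}

It follows for example that a self-map of $Q_{0}S^{0}$ which fixes $\eta$, $\eta^{2}$ and $\nu^{2}$ induces an
isomorphism on all of the two-primary stable stems. No compatibility with any product is assumed.

A space can acquire new splittings when it is looped. Our other results apply to all iterated loop spaces
of $X$, and the first of them applies to the zeroth space of any finite spectrum. Let $\Phi_{n}$ be the
Bousfield--Kuhn functor, which records the $v_{n}$-periodic homotopy of a space and takes $\Oi W$ to $L_{T(n)}W$.

\begin{definition}
The $n$th rank $\rk_{n}Y$ of a based space $Y$ is the dimension of $K(n)_{*}\Phi_{n}Y$ over $K(n)_{*}$.
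The $n$th degree $d_{n}(f) \in \Z_{p}$ of a based self-map $f$ of $\Omega^{k}X$ is the scalar by which
$\Phi_{n}f$ acts on the completed Morava $E$-homology of $\Phi_{n}\Omega^{k}X = L_{T(n)}S^{-k}$.
\end{definition}

\begin{theorem}\label{T:rank}
Let $W$ and $W'$ be finite spectra, completed at $p$. Let $Y$ be a retract of the space $\Oi W$, or the
homotopy fiber of any based map $\Oi W \to \Oi W'$. Then
$$\rk_{2}Y \leq \rk_{3}Y \leq \rk_{4}Y \leq \cdots.$$
If $\Phi_{n}Y$ is contractible, then so is $\Phi_{m}Y$ for $2 \leq m \leq n$.
\end{theorem}

This is an unstable counterpart to Ravenel's inequality for finite spectra, Theorem~2.11 of \cite{Ra}.
The ranks of $J$ are $1,0,0,\ldots$, so the restriction to heights greater than one is necessary. Height one is
thus the only place where an ``image of $J$'' can be cut off from a finite spectrum.

\begin{theorem}\label{T:degree}
Let $k \geq 0$. A sequence $d_{1}, d_{2}, \ldots$ of $p$-adic integers is the sequence of degrees of a self-map of
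$\Omega^{k}X$ if and only if there is a power series $D \in \Z_{p}[[t]]$ such that
$$d_{n} = D(p^{n-1}) \quad \text{for all } n \geq 2.$$
\end{theorem}

So the first degree is unconstrained, while all of the others are determined by any infinite set of them.

We first treat $X$ itself. We study a retract $Y$ through the groups $\pi_{1}\Map(BG,Y)$, on which arbitrary
maps act additively. The cohomology of symmetric groups shows that these groups detect every retract, and
the Segal conjecture lets us compute with them by permuting the orbits of finite $G$-sets. We then turn to
periodic homotopy. We attach to any map $f \colon \Oi W \to \Oi W'$ a second map $\partial f$, and prove in
Theorem~\ref{T:difference} that
$$\Phi_{m+1}f = \Phi_{m}f - p^{m-1}\,\Phi_{m}(\partial f)$$
after extension of scalars to a ring spectrum over which both sides are defined. The proof uses the Morava
$E$-theory of symmetric groups. Theorems~\ref{T:rank} and~\ref{T:degree} are deduced from this formula in the last
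section. The special role of $J$ reflects the fact that $p^{m-1}$ is a unit only when $m=1$.

The study of $X$ through symmetric groups goes back to Nakaoka \cite{Na} and Barratt--Priddy \cite{BP}.
Giusti, Salvatore and Sinha \cite{GSS} described the mod-two cohomology of these groups together with its
restrictions to elementary abelian subgroups, and Hunter \cite{Hu} used their description to study the cohomology of
Sullivan's splitting. The closest precedents for Theorem~\ref{T:atomic} are the criteria of Campbell, Peterson and Selick
\cite{CPS} for an $H$-map of $Q_{0}S^{0}$ to be an equivalence, their work with Cohen \cite{CCPS} on the atomicity of $QA$ for
connected finite complexes $A$, and the work of Kechagias \cite{Ke} on Dickson algebras. We take the use of limits of powers of a self-map
from Adams and Kuhn \cite{AK}. Rezk \cite{Re} first computed Bousfield--Kuhn functors by means of power operations and
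the Morava $E$-theory of $QS^{0}$, and Section~\ref{S:power} is indebted to that idea. The number $p^{m-1}$ is the
cardinality of $BC_{p}$ in the sense of Carmeli, Schlank and Yanovski \cite{CSY}. Yuan \cite{Yu} showed, in
their setting of higher semiadditivity, that the Segal conjecture singles out height one.

\tableofcontents

\section{Review of the infinite symmetric group}

Maps are based, except in the unbased mapping spaces $\Map(BG,Y)$, which we base at the constant map.
The homotopy groups of $X$ are finite $p$-groups. So if $Y$ is a retract of $X$ and $A$ is a connected complex of finite
type, then $[A,Y]$ is the inverse limit of the finite sets of homotopy classes of maps to the Postnikov sections of $Y$. In particular $[Y,Y]$
is a profinite monoid.

A finite $G$-set $Z$ determines a map $BG \to X$, which represents the virtual set $\overline{Z} = Z - |Z|$.

\begin{theorem}[\cite{Na, BP, Qu}]\label{T:BPQ}
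The map $B\si_{l} \to X$ given by the standard $\si_{l}$-set is a $p$-local homology isomorphism in a range of degrees which
tends to infinity with $l$. Every non-zero class in $H^{*}(X;\F_{p})$ is detected by a map $BV \to X$, with $V$ an elementary abelian $p$-group.
\end{theorem}

At the prime two, detection is also proved in Section~7 of \cite{GSS}.

We use the Segal conjecture in the following form. Let $A(G)$ be the Burnside ring of $G$, and let
$I(G) \subset \Z_{p} \otimes A(G)$ be the ideal of virtual sets of cardinality zero.

\begin{theorem}[Carlsson \cite{Ca}; see also Section~3 of \cite{Yu}]\label{T:Segal}
For a finite $p$-group $G$, the natural map from the $K$-theory spectrum of finite $G$-sets to the function spectrum
$F(BG_{+},S)$ is a $p$-adic equivalence. Thus $[BG,X] = I(G)$, and the group $\Pi(G) = \pi_{1}\Map(BG,X)$ is the $p$-primary part of
$K_{1}$ of the category of finite $G$-sets, namely
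$$\Pi(G) = \bigoplus_{(H)} \left( (N_{G}H/H)^{\mathrm{ab}} \oplus \Z/2 \right)_{(p)}.$$
The sum is over conjugacy classes of subgroups.
\end{theorem}

Elements of $\Pi(G)$ are represented by automorphisms of finite $G$-sets, and a homomorphism of groups acts by pulling back these sets.
In the summand indexed by $H$, the first term comes from the automorphisms of $G/H$. The second comes from the transposition of two copies of $G/H$.

Suppose that $G$ is abelian. We write $[g] \in \Pi(G)$ for translation by $g$ on the free orbit. We write $\eta$ for the transposition of two free
orbits, which is zero if $p$ is odd. Restriction to a subgroup $U$ carries the summand indexed by $H$ to that indexed by $H \cap U$.
If $U$ has index $p$, then
\begin{equation}\label{E:res}
\res \eta = 0, \qquad
\res [g] = \begin{cases} [pg] & \text{if } g \in U, \\ [pg] + \eta & \text{if } g \notin U. \end{cases}
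\end{equation}
Indeed, $G$ consists of $p$ free $U$-orbits. An element $g$ of $U$ translates each of them by $g$. Any other $g$ permutes them cyclically, and going once around the
cycle is translation by $pg$.

\section{Retracts through automorphisms of finite $G$-sets}

For a retract $Y$ of $X$, let $\Pi_{Y}(G) = \pi_{1}\Map(BG,Y)$. This is a natural direct summand of $\Pi(G)$, whether or not the retraction is an $H$-map.

\begin{proposition}\label{P:detect}
If $Y$ is a retract of $X$ with $\Pi_{Y}(V) = 0$ for all elementary abelian $p$-groups $V$, then $Y$ is contractible.
\end{proposition}

\begin{proof}
Let $i \colon Y \to X$ and $r \colon X \to Y$ satisfy $ri \simeq \mathrm{id}$. Then $Y$ is a connected $H$-space, so its shear map is an equivalence. The components of
$\Map(BV,Y)$ are therefore equivalent to one another, and all are simply connected.

Take $y \colon BV \to Y$ and write $iy = \sum_{H \neq V} a_{H}\, \overline{V/H}$ in $I(V)$. For $g \in V$, pulling back $y$ along the homomorphism
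$V \times \Z \to V$ which sends $(v,j)$ to $v + jg$ gives a loop in $\Map(BV,Y)$ based at $y$. Apply $i$ and translate to the base component.
The resulting element of $\Pi(V)$ has component $a_{H}\, g \in V/H$ in the summand indexed by $H$. The loop is null for every $g$, so each $a_{H}$ is divisible by $p$.

Thus $iy = pz$ for some $z \in I(V)$, and $y = r(pz)$. Let $P \colon X \to X$ be $p$ times the identity under loop sum. We have shown that every map $BV \to Y$ factors through
$rP$. By Theorem~\ref{T:BPQ} such maps detect the mod-$p$ cohomology of $Y$, so $(rP)^{*}$ is injective.

On the other hand, $P^{*}$ is the $p$-fold coproduct followed by the $p$-fold product in the bicommutative Hopf algebra $H^{*}(X;\F_{p})$.
Expand the coproduct of a class in a homogeneous basis. The non-diagonal tensors fall into free orbits under cyclic permutation, and each orbit contributes zero to the product.
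So the image of $P^{*}$ is spanned by $p$th powers, and it lies in even degrees. Hence $H^{*}(Y;\F_{p})$ vanishes in odd degrees.
But if $Y$ were not contractible, its first non-zero reduced homology group would be a finite $p$-group, giving mod-$p$ cohomology in two consecutive degrees.
\end{proof}

\begin{definition}
For an abelian $p$-group $G$, let $\bPi_{Y}(G)$ be the quotient of $\Pi_{Y}(G)$ by the classes pulled back from proper quotients of $G$.
Write $\bPi$ for $\bPi_{X}$, and let $V_{r} = (\Z/p)^{r}$.
\end{definition}

Thus $\bPi(G)$ is generated by the classes $[g]$ and $\eta$. It is isomorphic to $G$ if $p$ is odd and to $G \oplus \Z/2$ if $p=2$.
The next calculation ties together all ranks $r \geq 2$.

\begin{proposition}\label{P:scalars}
Let $e$ be an idempotent natural endomorphism of the functor $\Pi$ from finite $p$-groups to abelian groups. For each $r \geq 1$, $e$ acts on $\bPi(V_{r})$ by a scalar
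$\varepsilon_{r} \in \{0,1\}$. Moreover, $\varepsilon_{r} = \varepsilon_{2}$ for all $r \geq 2$.
\end{proposition}

\begin{proof}
Let $U_{r} = \Z/p^{2} \times (\Z/p)^{r-1}$, with $u$ a generator of the first factor. The quotient of $\bPi(U_{r})$ by the elements killed by $p$ has order $p$
and is generated by $[u]$. Define $\varepsilon_{r}$ to be the scalar by which $e$ acts on this quotient. Multiplying by $p$, we get
\begin{equation}\label{E:eigen1}
e[pu] = \varepsilon_{r}[pu] \quad \text{in } \bPi(U_{r}).
\end{equation}
Identify $V_{r}$ with the subgroup of $U_{r}$ killed by $p$. It meets every non-trivial subgroup non-trivially, so restriction induces a map
$\bPi(U_{r}) \to \bPi(V_{r})$. By \eqref{E:res} this map vanishes on elements killed by $p$ and sends $[u]$ to $[pu]+\eta$. Therefore
\begin{equation}\label{E:eigen2}
e([pu]+\eta) = \varepsilon_{r}([pu]+\eta) \quad \text{in } \bPi(V_{r}).
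\end{equation}
As a representation of $GL_{r}(\F_{p})$, the group $\bPi(V_{r})$ is simple if $p$ is odd. If $p=2$ and $r \geq 2$, it is the sum of the non-isomorphic simple modules $V_{r}$ and $\F_{2}\eta$.
In these cases \eqref{E:eigen2} shows that $e$ acts by $\varepsilon_{r}$ on all of it.

For $p=2$ and $r=1$ we use the dihedral group $D_{8}$, which is generated by $U_{1}$ and a reflection $s$. Let $z = 2u$ generate its center, and let $K = \langle s,z \rangle$.
A complex character $\chi$ of an abelian group $G$ defines a homomorphism $\det_{\chi} \colon \Pi(G) \to \C^{\times}$, which takes an automorphism of a $G$-set $Z$ to its
determinant on the $\chi$-isotypic part of $\C[Z]$. Let $\alpha$ be a faithful character of $U_{1}$, and let $\beta$ be the character of $K$ with kernel $\langle s \rangle$.
Each occurs once in the two-dimensional irreducible representation of $D_{8}$, and in no other irreducible representation. Hence
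$$\det\nolimits_{\alpha} \circ \res_{U_{1}} = \det\nolimits_{\beta} \circ \res_{K} \quad \text{on } \Pi(D_{8}).$$
Let $y \in \Pi(D_{8})$ be the automorphism $z$ of $D_{8}/\langle s \rangle$. Its restriction to $U_{1}$ is $[2u]$. Its restriction to $K$ is the sum of the pull-backs of
$[1] \in \Pi(\Z/2)$ along the projections with kernels $\langle s \rangle$ and $\langle sz \rangle$. Apply the displayed identity to $ey$.
Since $\det_{\alpha}$ factors through $\bPi(U_{1})$, the left side is $(-1)^{\varepsilon_{1}}$ by \eqref{E:eigen1}. The right side is $\det_{\mathrm{sgn}}(e[1])$.
Now $\det_{\mathrm{sgn}}$ factors through $\bPi(V_{1})$, where its kernel is spanned by $[1]+\eta$. So $e$ acts by $\varepsilon_{1}$ on the quotient by this line, and by \eqref{E:eigen2} on the line itself.
An idempotent with a single eigenvalue is a scalar.

Finally, let $r \geq 2$ and view $U_{r}$ as a subgroup of $U_{r+1} = U_{r} \times \Z/p$. The class $[u] \in \Pi(U_{r+1})$ restricts to $[pu]$.
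So the image of $\res (e[u])$ in $\bPi(U_{r})$ is $\varepsilon_{r}[pu]$. We compute this image again, one summand at a time. A subgroup $H$ contributes only if
$H \cap U_{r} = 0$, that is only if $H$ is trivial or is a complement to $U_{r}$.

The component of $e[u]$ at the trivial subgroup is $\varepsilon_{r+1}[u]$ plus an element killed by $p$. By \eqref{E:res} it contributes $\varepsilon_{r+1}[pu]$ plus a multiple of $\eta$.
There are $|\Hom(\Z/p,U_{r})| = p^{r}$ complements, and they are permuted transitively by the automorphisms of $U_{r+1}$ which fix $U_{r}$ pointwise.
These automorphisms fix $[u]$ and hence $e[u]$, so all complements make the same contribution. Their total is zero, because $\Pi(U_{r})$ has exponent $p^{2}$ and $r \geq 2$.
We conclude that $\varepsilon_{r} = \varepsilon_{r+1}$.
\end{proof}

\section{Atomicity of the cokernel of $J$}

\begin{definition}
The support of a retract $Y$ of $X$ is the set of $r \in \{0,1,2\}$ for which $\bPi_{Y}(V_{r}) \neq 0$.
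\end{definition}

The group $\bPi(V_{0}) = \pi_{1}X$ has order two if $p=2$ and is trivial otherwise. So the support of $X$ is $\{0,1,2\}$ if $p=2$ and $\{1,2\}$ if $p$ is odd.

\begin{lemma}\label{L:support}
A retract with empty support is contractible. If a retract $Y$ is equivalent to $Y' \times Y''$, then its support is the disjoint union of the supports of $Y'$ and $Y''$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:scalars}, each $\bPi_{Y}(V_{r})$ is either zero or all of $\bPi(V_{r})$, which gives the second statement.
If the support is empty, the same proposition shows that all $\bPi_{Y}(V_{r})$ vanish. Then all $\Pi_{Y}(V_{r})$ vanish by induction on $r$, and Proposition~\ref{P:detect} applies.
\end{proof}

\begin{lemma}\label{L:fitting}
Let $f$ be a self-map of a retract $Y$ of $X$. There is a splitting $Y \simeq Y' \times Y''$ such that, on each of the groups $\pi_{j}Y$ and $\bPi_{Y}(V_{r})$,
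some positive power of $f$ induces the projection onto the summand given by $Y'$.
\end{lemma}

\begin{proof}
As in \cite{AK}, the powers $f^{j!}$ converge in the profinite monoid $[Y,Y]$ to an idempotent $e$. The groups in question are finite, so the action of a self-map on any one of them
depends only on a finite Postnikov section. Thus $e$ acts on each of them as a power of $f$.

Let $Y'$ be the mapping telescope of $e$. Then $e$ factors as $i \circ r$, with $r \colon Y \to Y'$ and $i \colon Y' \to Y$. The map $ri$ is the identity on homotopy groups and satisfies
$(ri)^{3} \simeq (ri)^{2}$, so it is homotopic to the identity. Let $Y''$ be the fiber of $r$. The multiplication on $Y$ gives a map $Y' \times Y'' \to Y$, which is an isomorphism on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:atomic}]
The known splitting of $X$ has as many non-contractible factors as there are elements in the support of $X$. By Lemma~\ref{L:support}, the support of each factor is a single element.
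Let $Y$ be one of these factors and let $f$ be a self-map of it. In Lemma~\ref{L:fitting}, one of $Y'$ and $Y''$ must have empty support and so be contractible.
Thus $f$ is either an equivalence or nilpotent on every homotopy group. In particular $Y$ is atomic.

Now let $Y$ be any retract, and let $Y_{1}$ be the subproduct of the known splitting which has the same support. By Proposition~\ref{P:scalars}, the composites $Y \to X \to Y_{1}$ and $Y_{1} \to X \to Y$
induce isomorphisms between $\bPi_{Y}(V_{r})$ and $\bPi_{Y_{1}}(V_{r})$ for all $r$. Apply Lemma~\ref{L:fitting} to their composite in either order. The second factor has empty support, so both composites are equivalences, and $Y \simeq Y_{1}$.

It remains to treat a connected cover $C' \to C$. Since $C$ is at least $5$-connected, the fiber $A$ of this map is simply connected, and it has finitely many non-zero homotopy groups, all finite.
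A theorem of Lee, which is stated and reproved in Section~1.1 of \cite{Yu}, says that such a space has trivial reduced stable cohomotopy in all degrees. So $\Map_{*}(A,C)$ is contractible.
By Zabrodsky's lemma (Section~9 of \cite{Mi}), the map $[C,C] \to [C',C] \cong [C',C']$ is then a bijection. Every self-map of $C'$ is therefore an equivalence or is nilpotent on every homotopy group.
\end{proof}

\begin{corollary}
A self-map of $X$ is an equivalence if it induces isomorphisms on $\pi_{1}$, $\pi_{2}$ and $\pi_{6}$ when $p=2$, or on $\pi_{2p-3}$ and $\pi_{2p(p-1)-2}$ when $p$ is odd.
\end{corollary}

\begin{proof}
These are the degrees of the first non-zero homotopy groups of the atomic factors. The retract $Y''$ of Lemma~\ref{L:fitting} has no homotopy in these degrees, so it is the empty product.
\end{proof}

\section{Review of periodic homotopy}\label{S:review}

From now on finite spectra, including the sphere $S$, are completed at $p$, as are smash products with them. We write $L_{m}$ for $T(m)$-localization, with $m \geq 1$.

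By \cite{HS} and Section~4 of \cite{HoSt}, for a cofinal sequence of ideals $\fa = (p^{i_{0}}, v_{1}^{i_{1}}, \ldots, v_{m-1}^{i_{m-1}})$ there is a tower of finite spectra $M_{\fa}$ under $S$ with
$BP_{*}M_{\fa} = BP_{*}/\fa$. Each has a self-map, of some even degree $d$, which induces multiplication by a power of $v_{m}$. Every $T(m)$-local spectrum $R$ is the homotopy limit of the spectra $R \wedge M_{\fa}$.

\begin{definition}
A test complex of height $m$ is a finite complex $F$ which is a double suspension, with $\Si F \simeq \Sigma^{jd} DM_{\fa}$ for some $j$, together with a map $v \colon \Sigma^{d}F \to F$ which realizes the dual of such a self-map.
We let $q \colon \Si F \to S$ be $v^{j}$ followed by the projection $DM_{\fa} \to S$.
\end{definition}

Test complexes exist for large $j$ by the Freudenthal theorem. We may suspend a test complex $d$ more times or replace $v$ by an iterate, and neither operation changes $\fa$.
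If $R$ is $T(m)$-local and the tower $\pi_{1}(R \wedge M_{\fa})$ is Mittag-Leffler, then an element of $\pi_{0}R$ whose composite with every $q$ is zero must vanish. In that case we say that test complexes detect $\pi_{0}R$.

\begin{theorem}[Bousfield, Kuhn \cite{Bo, Ku08}]\label{T:BK}
There is a simplicial functor $\Phi_{m}$ from based spaces to $T(m)$-local spectra, with a natural equivalence $\Phi_{m}\Oi \simeq L_{m}$. It preserves fiber sequences, commutes with maps out of a finite complex,
and is unchanged by passage to connected covers. For a test complex $F$ of height $m$ there is a natural isomorphism
$$[\Si F, \Phi_{m}Y] \cong \operatorname{colim}_{j}\, [\Sigma^{jd}F, Y],$$
with the colimit taken along $v$. When $Y = \Oi R$, this isomorphism is induced by the localization map $R \to L_{m}R$.
\end{theorem}

Let $B = BC_{p}$, and write $R^{B}$ for the function spectrum $F(B_{+},R)$. The Tate spectrum $R^{tC_{p}}$ is the cofiber of the norm map $\nu \colon B_{+} \wedge R \to R^{B}$.

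\begin{theorem}[Kuhn \cite{Ku04}; Section~2.2 of \cite{CSY}]\label{T:card}
The composite
$$L_{m}\Si B_{+} \xrightarrow{\;\nu\;} L_{m}(S^{B}) \xrightarrow{\;a\;} (L_{m}S)^{B}$$
of the norm with the canonical map $a$ is an equivalence. The Hurewicz map from $\pi_{0}L_{m}S$ to Morava $E$-theory of height $m$ has image $\Z_{p}$, and its kernel consists of nilpotent elements.
If $\sigma \in \pi_{0}L_{m}\Si B_{+}$ is the class with $a\nu\sigma = 1$, then its image $|B| \in \pi_{0}L_{m}S$ under the projection of $B$ to a point has Hurewicz image $p^{m-1}$.
\end{theorem}

We will also use that a dualizable $T(m)$-local spectrum with no $K(m)$-homology is contractible. This follows from the nilpotence theorem \cite{HS}, applied to its ring of endomorphisms.

\section{Power operations and the Morava $E$-theory of symmetric groups}\label{S:power}

Fix $m \geq 1$ and set $n = m+1$. Let $E$ be Morava $E$-theory of height $n$, with
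$$E_{0} = W(\F_{p^{n}})[[u_{1}, \ldots, u_{m}]].$$
Let $\fm$ be the maximal ideal of $E_{0}$ and let $I = (p,u_{1},\ldots,u_{m-1})$. We use periodicity to identify even degrees with degree zero, so that $v_{i}$ becomes $u_{i}$.
Let $x \in E^{0}B$ be the Euler class of the standard line bundle $\lambda$. Modulo $I$ the $p$-series $[p](x)$ has leading term $u_{m}x^{p^{m}}$, and modulo $\fm$ it is a unit multiple of $x^{p^{n}}$.
So with $h = p^{n}-p^{m}$ there are units $\omega, \omega' \in E_{0}[[x]]$ such that
\begin{equation}\label{E:pseries}
[p](x) \equiv \omega'\, x^{p^{m}} (u_{m} - \omega x^{h}) \pmod{I}.
\end{equation}

By Strickland's work \cite{St98, St00}, $E^{*}B\si_{k}$ is even and $E^{0}B\si_{k}$ is a local ring which is free of finite rank over $E_{0}$. Moreover, the transfer of $1$ along the diagonal of $\si_{k} \times \si_{k}$ gives an isomorphism from
the $E_{0}$-linear dual of $E^{0}B\si_{k}$ to $E^{0}B\si_{k}$.

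Let $P_{k} \colon E^{0}A \to E^{0}(A \times B\si_{k})$ be the total power operation \cite{BMMS}. It is natural and multiplicative. Let $\C \oplus \bar\rho$ be the permutation representation of $\si_{k}$.
The value of $P_{k}$ on a reduced class in the Thom space of a complex bundle $\xi$ comes from the Thom space of $\xi \oplus (\xi \otimes \bar\rho)$, so it is divisible by the Euler class of $\xi \otimes \bar\rho$.
For a linear form $c$ on $E^{0}B\si_{k}$, we write $P_{c}(z) \in E^{0}A$ for the result of applying $c$ to $P_{k}(z)$, and we call $k$ the weight of $P_{c}$. Let $\iota \in \widetilde{E}^{0}X$ be the class given by the unit $S \to E$.

\begin{lemma}\label{L:span}
For each $l$, the restrictions of the classes $P_{c}(\iota)$ of positive weight span $\widetilde{E}^{0}B\si_{l}$ over $E_{0}$.
\end{lemma}

\begin{proof}
Let $Z$ be the standard $\si_{l}$-set, so that $\iota$ restricts to $Z - l$. Let $N \subset E^{0}B\si_{l}$ be the span of all $P_{c}(Z-l)$, including the constants, which have weight zero. We must show that $N$ is everything.
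By the formula for the total power of a sum, $N$ contains every $P_{c}(Z)$. The class $P_{k}(Z)$ is that of the $\si_{l} \times \si_{k}$-set
$$Z^{k} = \coprod_{i \leq k} \Inj(i,Z) \times_{\si_{i}} \Surj(k,i).$$
Since $\si_{i}$ acts freely on the set of surjections, the $i$th term is obtained from the class of $\Inj(i,Z)$ by applying a linear map $E^{0}B\si_{i} \to E^{0}B\si_{k}$, which is a sum of restrictions followed by transfers.
The last term is $\Inj(k,Z)$. By induction on $k$, $N$ contains the result of applying any linear form on $E^{0}B\si_{k}$ to $\Inj(k,Z)$.
But $\Inj(l,Z)$ is the transfer of $1$ along the diagonal, so for $k=l$ we obtain all of $E^{0}B\si_{l}$.
\end{proof}

Let $R$ be a finite $E$-module spectrum. A class $g \in \widetilde{R}^{0}X$ is a map $X \to \Oi R$, so it has an invariant $\Phi_{n}g \in \pi_{0}R$. By Theorem~\ref{T:BK},
\begin{equation}\label{E:test}
y^{*}g = \Phi_{n}g \cdot y^{*}\iota
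\end{equation}
for every map $y$ from a test complex of height $n$ to $X$. The key point of this section is that the same equation holds for certain families of height $m$, once $x$ is inverted.

\begin{proposition}\label{P:blueshift}
Let $F$ be a test complex of height $m$. There is a finite subcomplex $B' \subset B$, depending only on $\fa$, with the following property.
If $y \colon F \wedge B_{+} \to X$ is null on $F \wedge B'_{+}$, then for every finite $E$-module $R$ and every $g \in \widetilde{R}^{0}X$ the class
$$y^{*}g - \Phi_{n}g \cdot y^{*}\iota \;\in\; \widetilde{R}^{0}(F \wedge B_{+})$$
is killed by a power of $x$.
\end{proposition}

\begin{proof}
We have $\widetilde{E}^{0}(F \wedge B_{+}) \cong E^{0}B/\fa$, and $v$ acts as multiplication by some power $u_{m}^{N}$. By \eqref{E:pseries}, both $p$ and $u_{m} - \omega x^{h}$ are nilpotent in $(E^{0}B/\fa)[x^{-1}]$.
After replacing $v$ by an iterate, we may assume that $N$ is divisible by so high a power of $p$ that $u_{m}^{N} = \omega^{N}x^{hN}$ in this ring. So for some $i$ we have
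\begin{equation}\label{E:slope}
x^{i}\left(u_{m}^{N} - \omega^{N}x^{hN}\right) = 0 \quad \text{in } E^{0}B/\fa.
\end{equation}
Let $B'$ be the lens space $S^{2i-1}/C_{p}$, which is equivalent to the sphere bundle of $i\lambda$. The hypothesis on $y$ then implies that $z = y^{*}\iota$ is divisible by $x^{i}$.

We first take $g = P_{c}(\iota)$, of weight $k$. If $k=1$, then $g$ is a scalar multiple of $\iota$, the invariant $\Phi_{n}g$ is that scalar, and there is nothing to prove.
Let $k \geq 2$. We show that $\Phi_{n}g = 0$ and that $P_{k}(z)$ is killed by a power of $x$.

Let $F'$ be a test complex of height $n$, with self-map of degree $d'$. The value of $P_{k}$ on a reduced class in $\Sigma^{jd'}F'$ is divisible by the $(jd'/2)$th power of the Euler class of $\bar\rho$.
This Euler class is not a unit, so it acts nilpotently on the finite group $\widetilde{E}^{0}(F' \wedge B\si_{k+})$. For large $j$, Equation~\ref{E:test} therefore shows that $\Phi_{n}g$ vanishes on $\Sigma^{jd'}F'$, and hence on $F'$.
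Test complexes detect $\pi_{0}E$, so $\Phi_{n}g = 0$.

Next let $M$ be the quotient of $\widetilde{E}^{0}(F \wedge (B \times B\si_{k})_{+})$ by its $x$-power torsion. It is finitely generated over the Noetherian local ring $E^{0}(B \times B\si_{k})$.
The Euler class $\bar{e}$ of $\lambda \otimes \bar\rho$ lies in the maximal ideal of this ring, and $P_{k}(x)$ is divisible by $x\bar{e}$.
By \eqref{E:slope}, the class $(v^{j})^{*}z$ is divisible by $x^{hNj}$. Naturality and multiplicativity of $P_{k}$ now give
$$\omega^{Nj} x^{hNj}\, P_{k}(z) \;=\; (v^{j})^{*}P_{k}(z) \;=\; P_{k}\left((v^{j})^{*}z\right) \;\in\; (x\bar{e})^{hNj} M.$$
Since $M$ has no $x$-torsion, $P_{k}(z)$ lies in $\bar{e}^{\,hNj}M$ for every $j$. By Krull's intersection theorem it is zero in $M$, as desired.

The proposition thus holds for all finite sums $\sum r_{c}P_{c}(\iota)$ with coefficients $r_{c} \in \pi_{0}R$. By Lemma~\ref{L:span} and the freeness of $E^{0}B\si_{l}$, an arbitrary $g$ agrees with such a sum on any given $B\si_{l}$.
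The quotient $\Lambda$ of $\widetilde{R}^{0}(F \wedge B_{+})$ by its $x$-power torsion is finitely generated over $E_{0}$, so $\bigcap_{s} \fm^{s}\Lambda = 0$.
It therefore suffices to show, for each $s$, that both $y^{*}g$ and $\Phi_{n}g$ are divisible by $\fm^{s}$ whenever $g$ vanishes on $B\si_{l}$ with $l$ sufficiently large.

The modules $\widetilde{R}^{0}(F \wedge B_{+})$ and $\pi_{0}R$ are profinite. The first is detected on finite subcomplexes and the second on test complexes of height $n$.
By compactness, finitely many of these complexes suffice to detect elements modulo $\fm^{s}$. By Theorem~\ref{T:BPQ}, if $l$ is large then a class $g$ which vanishes on $B\si_{l}$ pulls back to zero on each of them.
This gives the claim for $y^{*}g$ directly, and for $\Phi_{n}g$ through Equation~\ref{E:test}.
\end{proof}

\section{The difference formula}

Let $W$ be a finite spectrum. Let $i \colon W \to W^{B}$ be the inclusion of constants, and let $t \colon W \to W^{B}$ be multiplication by the class of the free $C_{p}$-orbit.
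The topological abelian group $B$ acts on $W^{B}$ by translation, and the norm $\nu \colon B_{+} \wedge W \to W^{B}$ is the equivariant extension of $t$. Theorem~\ref{T:Segal} for $C_{p}$ says that
$$(i,\nu) \colon W \vee (B_{+} \wedge W) \longrightarrow W^{B}$$
is an equivalence. Let $\varphi \colon W^{B} \to W$ be the projection to the first summand. It is invariant under translation, because $i$ and $\nu$ are equivariant. On Burnside rings it takes $C_{p}$-fixed points.
The canonical map $\tau \colon W^{B} \to W^{tC_{p}}$ kills $\nu$, so $\tau = \tau i \varphi$.

\begin{definition}
Let $f \colon \Oi W \to \Oi W'$ be a based map, with $W$ and $W'$ finite. Let $f^{B}$ be the map which it induces from $\Map(B,\Oi W) = \Oi(W^{B})$ to $\Oi(W'^{B})$. Define
$$\partial f = \Oi\varphi \circ f^{B} \circ \Oi t \;\colon\; \Oi W \longrightarrow \Oi W'.$$
\end{definition}

In words, $\partial f$ multiplies by a free orbit, applies $f$, and takes fixed points. It vanishes if $f$ is an infinite loop map.

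To compare heights $m$ and $n = m+1$ we use the ring spectrum $T = L_{m}(E^{tC_{p}})$. It receives ring maps from $L_{m}S$ and, through $E$, from $L_{n}S$.

\begin{lemma}\label{L:T}
The spectrum $T$ is even periodic. The ring $\pi_{0}T$ is a complete regular local ring containing $E_{0}$. Its maximal ideal is generated by $I$, and its residue field $\F_{p^{n}}((x))$ contains $E_{0}/I$.
\end{lemma}

\begin{proof}
The ring $\pi_{0}E^{tC_{p}}$ is obtained by inverting $x$ in $E_{0}[[x]]/([p](x)/x)$. The latter ring is finite and free over $E_{0}$, and it is regular local because $[p](x)/x \equiv p$ modulo $x$.
By \eqref{E:pseries},
$$\pi_{0}E^{tC_{p}}/I = \F_{p^{n}}[[u_{m},x]][x^{-1}]/(u_{m}-\omega x^{h}) = \F_{p^{n}}((x)).$$
So $I$ generates a maximal ideal, modulo which $u_{m}$ is invertible. Thus $L_{m}$ has the effect of completing at this ideal.
\end{proof}

In particular $\pi_{0}T$ is a domain. By Theorem~\ref{T:card}, the map $\pi_{0}L_{m}S \to \pi_{0}T$ therefore sends each element to its Hurewicz image in $\Z_{p}$.
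Also, test complexes of height $m$ detect the homotopy of finite $T$-modules, since the groups in the relevant towers have finite length over $\pi_{0}T$.

\begin{theorem}\label{T:difference}
Let $f \colon \Oi W \to \Oi W'$ be a based map, with $W$ and $W'$ finite. For every $m \geq 1$,
$$\Phi_{m+1}f \;=\; \Phi_{m}f - p^{m-1}\,\Phi_{m}(\partial f)$$
as homotopy classes of maps $W \to T \wedge W'$.
\end{theorem}

\begin{proof}
With $\sigma$ as in Theorem~\ref{T:card}, let
$$\kappa = i(1) - \nu\sigma \;\in\; \pi_{0}L_{m}(S^{B}).$$
Then $\varphi\kappa = 1$ and $a\kappa = 0$. Smashing with $W$ gives a map $\kappa \colon W \to L_{m}(W^{B})$. We compute $\varphi \circ \Phi_{m}(f^{B}) \circ \kappa$ in two ways.

The map $f^{B}$ restricts to $f$ on constant maps, so $\varphi \circ \Phi_{m}(f^{B}) \circ i = \Phi_{m}f$. It also commutes with translations, so $\varphi \circ \Phi_{m}(f^{B})$ is invariant under the action of $B$.
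Since $\nu$ is the equivariant extension of $t$, the composite $\varphi \circ \Phi_{m}(f^{B}) \circ \nu$ is the projection $B_{+} \wedge W \to W$ followed by $\varphi \circ \Phi_{m}(f^{B}) \circ t = \Phi_{m}(\partial f)$. Hence
$$\varphi \circ \Phi_{m}(f^{B}) \circ \kappa \;=\; \Phi_{m}f - |B| \cdot \Phi_{m}(\partial f).$$
In $T \wedge W'$ this becomes the right side of the stated formula.

For the second computation, let $R$ be any finite $E$-module and let $g \colon \Oi W \to \Oi R$ be any based map. Set
$$\Xi(g) = \tau \circ \Phi_{m}(g^{B}) \circ \kappa \;\colon\; W \longrightarrow L_{m}(R^{tC_{p}}) = T \wedge_{E} R.$$
We claim that $\Xi(g)$ is the composite of $\Phi_{n}g \colon W \to R$ with the unit of $T$. This will finish the proof. For if $g$ is the composite of $f$ with the unit $W' \to E \wedge W'$, then the equation $\tau = \tau i \varphi$ identifies
$\Xi(g)$ with the image of $\varphi \circ \Phi_{m}(f^{B}) \circ \kappa$.

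Suppose first that $W = S$, and let $F$ be a test complex of height $m$. By Theorem~\ref{T:BK}, after suspending $F$ further we may represent $\kappa q$ by a map $F \to \Map(B,X)$, or equivalently by a map $y \colon F \wedge B_{+} \to X$.
Let $B'$ be as in Proposition~\ref{P:blueshift}. Since $a\kappa = 0$ and $B'$ is finite, $\kappa$ restricts to zero in $L_{m}(S^{B'}) = (L_{m}S)^{B'}$. So after suspending $F$ again and composing with a power of $v$, we may assume that $y$ is null on $F \wedge B'_{+}$.
Now $\Xi(g)\, q = \tau(y^{*}g)$, and $\tau$ inverts $x$. By Proposition~\ref{P:blueshift},
$$\Xi(g)\, q \;=\; \Phi_{n}g \cdot \tau(y^{*}\iota).$$
Because $\tau\kappa = 1$, the class $\tau(y^{*}\iota)$ is $q$ followed by the unit of $T$. So $\Xi(g)$ and $\Phi_{n}g$ agree on every test complex, and they are equal.

For general $W$, let $A$ be a finite complex with a map $w \colon \Si A \to W$. Consider the composite
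$$X \longrightarrow \Map_{*}(A,\Oi W) \xrightarrow{\;g\;} \Map_{*}(A,\Oi R) = \Oi(R \wedge DA),$$
whose first map is the infinite loop map adjoint to $w$. The values of $\Xi$ and $\Phi_{n}$ on this composite are adjoint to $\Xi(g)\, w$ and $\Phi_{n}(g)\, w$. These are therefore equal, by the case of the sphere.
If $F$ is a sufficiently suspended test complex of height $m$, we may take $\Si A \simeq W \wedge F$ and $w = 1 \wedge q$. Since test complexes detect $\pi_{0}(DW \wedge T \wedge_{E} R)$, the claim follows.
\end{proof}

\section{Ranks and degrees}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
Let $Y$ be the fiber of $f \colon \Oi W \to \Oi W'$. Fix $m \geq 2$ and keep the notation above. Let $\kk = T \wedge_{E} E/I$. By Lemma~\ref{L:T} this is a field spectrum of height $m$, so the dimension of the $\kk$-homology of a spectrum
is the dimension of its $K(m)$-homology. The same holds for $E/\fm$ and $K(n)$.

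Let $N$ be the fiber of the $E$-module map $E \wedge W \to E \wedge W'$ induced by $\Phi_{n}f$. Then $\rk_{n}Y$ is the dimension of $\pi_{*}(N \wedge_{E} E/\fm)$.
Since $m \geq 2$, the coefficient $p^{m-1}$ is zero in $\pi_{0}\kk$. By Theorem~\ref{T:difference}, the maps $\kk_{*}W \to \kk_{*}W'$ induced by $\Phi_{n}f$ and by $\Phi_{m}f$ coincide.
So $\rk_{m}Y$ is the dimension of $\pi_{*}(N \wedge_{E} \kk)$.

We conclude as Ravenel does. The ring $E_{0}/I = \F_{p^{n}}[[u_{m}]]$ is a principal ideal domain which embeds in $\pi_{0}\kk$. So $\rk_{m}Y$ is the rank of the finitely generated module $\pi_{*}(N \wedge_{E} E/I)$ over $E_{*}/I$.
This rank is at most the dimension of the cokernel of $u_{m}$ on that module, and the cokernel embeds in $\pi_{*}(N \wedge_{E} E/\fm)$. Thus $\rk_{m}Y \leq \rk_{m+1}Y$.

If instead $Y$ is a retract of $\Oi W$, with idempotent $e$, then $\Phi_{m}$ takes the fiber of $\mathrm{id} - e$ to $\Phi_{m}Y \vee \Sigma^{-1}\Phi_{m}Y$. The ranks of this fiber are twice those of $Y$, so the inequalities again hold.
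In both cases $\Phi_{m}Y$ is dualizable, so it is contractible if and only if $\rk_{m}Y = 0$.
\end{proof}

\begin{corollary}
A map $\Oi W \to \Oi W'$ which is a $v_{n}$-periodic equivalence is a $v_{m}$-periodic equivalence for $2 \leq m \leq n$.
\end{corollary}

Now let $f$ be a self-map of $\Omega^{k}X$. For $k \geq 1$ this space is $\Oi S^{-k}$. For $k=0$ we extend $f$ over $\Oi S \simeq \Z_{p} \times X$ by projecting to $X$.
Theorem~\ref{T:difference} and Lemma~\ref{L:T} give the following equation of $p$-adic integers:
\begin{equation}\label{E:recursion}
d_{m+1}(f) = d_{m}(f) - p^{m-1}\, d_{m}(\partial f).
\end{equation}
To realize all of its solutions we need only one example, the cyclic power of a finite set.

\begin{lemma}\label{L:cyclic}
There is a self-map $c$ of $X$ for which $\partial c$ is $p-1$ times the identity.
\end{lemma}

\begin{proof}
For a finite $G$-set $Z$ let $c(Z) = Z^{p}/C_{p}$. The element $\psi(Z) = p\,c(Z) - Z^{p}$ of $A(G)$ is additive in $Z$, because $C_{p}$ freely permutes the mixed terms in the $p$th power of a disjoint union.
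Extend $\psi$ linearly to virtual sets. The function $y \mapsto \psi(y) + y^{p}$ is additive modulo $p$, and it vanishes modulo $p$ on actual sets. So
$$c(y) = \left(\psi(y) + y^{p}\right)/p$$
is a natural operation on $A(G)$, which extends continuously to $\Z_{p} \otimes A(G)$. Applying it to the reduced standard $\si_{l}$-sets gives compatible maps $B\si_{l} \to X$, and hence a self-map $c$ of $X$.
For a $p$-group $G$ this self-map induces the operation $c$ on all of $I(G)$, because the classes $\overline{Z}$ are dense.

For $y \in I(G)$, the class $(\partial c)(y)$ is obtained by taking $C_{p}$-fixed points in $c(C_{p} \times y) \in I(C_{p} \times G)$. The term $(C_{p} \times y)^{p}$ has no fixed points, so $\partial c$ is linear in $y$.
For an actual set $Z$, the fixed points of $c(C_{p} \times Z)$ are the cyclic words $(z, \gamma z, \ldots, \gamma^{p-1}z)$, with $z \in C_{p} \times Z$ and $\gamma$ a generator of $C_{p}$. These form $p-1$ copies of $Z$.
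So $(\partial c)(y) = (p-1)y$. A self-map of $X$ is determined by its restrictions to the Sylow subgroups of the symmetric groups, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:degree}]
Let $f$ be a self-map of $\Omega^{k}X$. Iterating \eqref{E:recursion} expresses $d_{n}(f)$ in terms of the numbers $d_{1}(\partial^{i}f)$, with coefficients those of the polynomial $\prod_{j=0}^{n-2}(1-p^{j}\partial)$.
By the $q$-binomial theorem, the coefficient of $\partial^{i}$ is
$$(-1)^{i}\, p^{\binom{i}{2}} \binom{n-1}{i}_{p} \;=\; Q_{i}(p^{n-1}), \qquad \text{where} \quad Q_{i}(t) = \prod_{j=0}^{i-1} \frac{t - p^{j}}{1 - p^{j+1}}.$$
For $i \geq 1$ the polynomial $Q_{i}$ lies in the ideal $(p,t)^{i-1}$ of $\Z_{p}[[t]]$. So the series
$$D(t) = \sum_{i \geq 0} d_{1}(\partial^{i}f)\, Q_{i}(t)$$
converges in $\Z_{p}[[t]]$. Evaluation at $p^{n-1}$ is continuous for $n \geq 2$, and it gives $D(p^{n-1}) = d_{n}(f)$.

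For the converse we may assume that $k=0$, since looping a map does not change its degrees. Degrees add under loop sum and multiply under composition. They are continuous on the compact space $[X,X]$,
because by Equation~\ref{E:test}, which holds at every height, $d_{n}(f)$ is determined modulo any given power of $p$ by the restriction of $f$ to a test complex. So the sequences of degrees form a closed subring of $\prod_{n \geq 1}\Z_{p}$.
In particular this subring contains all constant sequences.

By Lemma~\ref{L:cyclic} and \eqref{E:recursion}, we have $d_{m+1}(c) - d_{m}(c) = p^{m-1} - p^{m}$. So $d_{n}(c) + p^{n-1}$ is constant, and the subring contains the sequence $\theta = (1,p,p^{2},\ldots)$.
The powers of $\theta$ converge to $\delta = (1,0,0,\ldots)$. Given $d_{1} \in \Z_{p}$ and $D = \sum a_{i}t^{i}$, the subring therefore contains the convergent sum
$$d_{1}\delta + \sum_{i \geq 0} a_{i}\,(1-\delta)\,\theta^{i} \;=\; \left(d_{1}, D(p), D(p^{2}), \ldots\right). \qedhere$$
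\end{proof}

\begin{corollary}
Let $k \geq 0$.
\begin{enumerate}
\item If a self-map $f$ of $\Omega^{k}X$ has $d_{n}(f) = 0$ for infinitely many $n$, then $d_{n}(f) = 0$ for all $n \geq 2$.
\item If a self-map of $\Omega^{k}X$ is a $v_{n}$-periodic equivalence for one $n \geq 2$, then it is one for all $n \geq 2$.
\item If $\Omega^{k}X \simeq Y \times Y'$, then one of the two factors has contractible $\Phi_{n}$ for all $n \geq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-zero element of $\Z_{p}[[t]]$ has finitely many zeros in $p\Z_{p}$, which gives the first statement. The map $\Phi_{n}f$ is an equivalence if and only if $d_{n}(f)$ is a unit,
and the degrees with $n \geq 2$ are all congruent modulo $p$. This gives the second statement. For the third, the degrees of the idempotent associated to $Y$ are zeros and ones, so they are all equal for $n \geq 2$.
\end{proof}

\begin{remark}
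For $k \geq 1$ we do not claim that $\Omega^{k}C$ is atomic. The last corollary shows that in any splitting of it, all but one of the factors are invisible to periodic homotopy at every height greater than one.
\end{remark}

\end{document}
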